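# Determining the Density of States from Polylogarithmically Many Samples: Chebyshev–Fourier Reweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce Chebyshev–Fourier reweighting (CFR), a protocol that determines the density of states $g(E)$ from energies sampled at a few temperatures. The temperatures are placed according to their distance from the Fisher zeros. Consider the square-lattice Ising model with $N$ spins, on any fixed range of positive temperatures, the critical one included. We prove that $O(\varepsilon^{-2}\ln^7N)$ equilibrium samples give all ratios $g(E)/g(E')$ within every canonical energy window to relative error $O(\varepsilon)$. They therefore determine the energy distribution and the specific heat throughout the range. For the same accuracy, any protocol valid for an arbitrary density of states needs order $\sqrt N/\varepsilon^2$ samples. The production stage of REWL-MUCAREM asymptotically needs order $N^{3/2}/\varepsilon^2$ single-spin updates. The global flatness reached by CFR is optimal, up to logarithms, among methods that use only canonical energies. All results are analytical.

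## I. Introduction

Canonical averages at all temperatures follow from one function, the density of states (DOS). Standard ways to estimate it are multicanonical sampling [1], Wang–Landau sampling [2], and their replica-exchange versions MUCAREM [3] and REWL [4]. Hayashi and Okamoto [5] combined the last two, running REWL first and MUCAREM second. In simulations of the square-lattice Ising model, their REWL-MUCAREM protocol gave a more accurate specific heat and DOS than either component. Other refinements include the $1/t$ schedule [6], optimized ensembles [7] and irreversible updates [8].

Rigorous guarantees are usually stated in terms of the number of equilibrium samples. For a system of $N$ spins, Harris and Kolmogorov [9] estimate the DOS to relative error $\varepsilon$ from $N\varepsilon^{-2}\operatorname{polylog}N$ canonical energies, at all levels that have probability of order $N^{-1/2}$ at some temperature. They show that this is nearly optimal for black-box methods; see also Ref. [10]. Algorithms that use whole configurations can compute a partition function faster in certain high-temperature regimes [11].

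Histogram and black-box protocols must visit each of the roughly $\sqrt N$ canonical windows in the energy range. In this article we remove that requirement. We prove that the number of samples is governed by a length $\Gamma$ that measures the temperature interval in units of the distance to the nearest Fisher zero. It is $O(1)$ inside a zero-free phase and $O(\ln N)$ across the square-lattice Ising transition. For the benchmark of Ref. [5], the number of samples needed for the whole thermodynamics thus drops from a power of $N$ to a power of $\ln N$.

Several ingredients are known. Piecewise-linear, basis-function and Chebyshev representations of the DOS have been used numerically [12–14]. Polynomial approximation of $\ln Z$ in zero-free regions underlies Barvinok's method [15]. Jain, Perkins, Sah and Sawhney [16] extract counts from such approximations by Fourier inversion. We also use path sampling [17] and the Bernoulli-part technique for local limit theorems [18]. To our knowledge, the protocol and its polylogarithmic sample bound through a critical point are new.

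Sec. II describes the protocol, and Sec. III gives its conditions and parameters. Sec. IV contains the theorems and the main proof, and Sec. V concludes. Appendix A verifies the conditions for the Ising model, and Appendix B proves the lower bounds.

## II. Computational methods

After a shift and a change of units, let the energy take values in $\{0,\dots,K\}$ with $K=O(N)$. Write

$$Z(z)=\sum_E g(E)e^{-zE},\qquad \psi=\ln Z,\qquad U=-\psi',\qquad \sigma^2=\psi'',$$

and $P_\beta(E)=g(E)e^{-\beta E}/Z(\beta)$. Fix an interval $I=[\beta_0,\beta_1]$. We want the DOS on

$$\mathcal E=\{E\in\mathbb Z:\ U(\beta_1)\le E\le U(\beta_0)\}.$$

For $E\in\mathcal E$, define $\beta(E)$ by $U(\beta(E))=E$.

We first recall REWL-MUCAREM. Its REWL stage supplies weights $W_1,\dots,W_M$ for $M$ overlapping windows. In the production stage, replica $i$ samples $\pi_i(E)\propto g(E)W_i(E)$, and replicas are exchanged. The histograms are then combined by the weighted histogram analysis method (WHAM) [19], which treats each $g(E)$ as a separate unknown.

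For an estimate $\hat g$, put $G(E)=\hat g(E)/g(E)$. The global flatness is $F=\min_{\mathcal E}G/\max_{\mathcal E}G$, the single-run version of the measure in Ref. [5]. Let $\rho N$ be an upper bound on $\sigma^2$. We call $\hat g$ **$\varepsilon$-flat** if it is positive on $\mathcal E$ and

$$|\ln G(E)-\ln G(E')|\le\varepsilon\Big(1+\frac{|E-E'|}{\sqrt{\rho N}}\Big)\qquad\text{for all }E,E'\in\mathcal E.\tag{1}$$

At short distances, Eq. (1) controls canonical averages. At long distances, it controls $F$.

CFR takes as input a lower bound $r(\beta)$ on the distance from $\beta$ to the nearest zero of $Z$. Its parameters $h,D,\theta_0,Q,w,m$ are given in Sec. III. Let $b_j=\beta_0+jh$, and let the *cells* be $[b_j,b_{j+1}]$ for $0\le j\le\lceil|I|/h\rceil$. Put $\Theta=\{\theta\in(2\pi/Q)\mathbb Z:|\theta|\le\theta_0\}$. For each cell we estimate

$$\Delta_j=\psi(b_{j+1})-\psi(b_j),\qquad \varphi_j(\theta)=\frac{Z(b_j+i\theta)}{Z(b_j)}=\langle e^{-i\theta E}\rangle_{b_j}\quad(\theta\in\Theta).$$

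**1. Layout.** Scan the cells from left to right. If $r(b_j)\ge w$, open the *patch* $[b_j,b_j+r(b_j)/8]$, assign to it all cells that it contains, and continue after them. Otherwise call cell $j$ *direct*.

**2. Patches.** Draw $m$ energies at each of the $D+1$ Chebyshev nodes of the patch. Let $\hat U$ be the polynomial of degree at most $D$ through the sample means. For each cell of the patch, set

$$\hat\Delta_j=-\int_{b_j}^{b_{j+1}}\hat U(z)\,dz,\qquad \hat\varphi_j(\theta)=\exp\Big(-\int_{b_j}^{b_j+i\theta}\hat U(z)\,dz\Big).$$

**3. Direct cells.** Draw $m$ energies at $b_j$, and let $\hat\varphi_j(\theta)$ be the average of $e^{-i\theta E}$. Draw $m$ further energies, each at an independent uniform $\beta$ in the cell, and let $\hat\Delta_j$ be the average of $-hE$.

**4. Reconstruction.** Put $\hat\psi_j=\sum_{i<j}\hat\Delta_i$. For each $E$, let $j=j(E)$ minimize $\hat\psi_j+b_jE$, and output

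$$\hat g(E)=\hat p_j(E)\,e^{\hat\psi_j+b_jE},\qquad \hat p_j(E)=\frac1Q\sum_{\theta\in\Theta}\hat\varphi_j(\theta)e^{i\theta E}.\tag{2}$$

All sampling temperatures are chosen in advance, so the simulations can run in parallel. No weights have to be learned.

## III. Computational details

Fix $0<a\le1$ and put $I^+=[\beta_0-a,\beta_1+a]$. We assume the first three conditions below for all $\beta\in I^+$.

**(C1) Local randomness.** $P_\beta$ is within total variation distance $e^{-aN}$ of the law of $Y+B$. Here $B$ is binomial with parameters $N_0=\lfloor aN\rfloor$ and $1/2$, and $Y$ is an independent integer variable with $|Y|=O(N)$.

**(C2) Specific heat.** $\sigma^2(\beta)\le\rho N$, where $1\le\rho\le\sqrt N$.

**(C3) Zeros.** The function $r$ is 1-Lipschitz, $0\le r\le a$, and $Z(z)\ne0$ for $|z-\beta|<r(\beta)$. The choice $r=0$ is always allowed.

**(C4) No hidden levels.** $P_{\beta(E)}(E)\ge v/\sqrt{\rho N}$ for all $E\in\mathcal E$, where $0<v\le1$.

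Appendix A shows that (C4) holds with constant $v$ whenever (C1) holds and $\rho=O(1)$. The length that governs the cost is

$$\Gamma=\int_{I^+}\frac{d\beta}{\max\{r(\beta),N^{-1/2}\}}.\tag{3}$$

Fix $A>0$, and assume $N^{-A}\le\varepsilon\le1$ and $v\ge N^{-A}$. Table I lists the parameters. The constant $C_0$ is chosen large, and then $C_1$ is chosen large. The letters $c,C$ denote positive constants independent of $N,\varepsilon,v,\rho$ and $C_1$. Throughout, $N$ is sufficiently large.

**Table I.** Parameters of CFR, with $\Lambda=\ln N$.

| Parameter | Value |
|---|---|
| Cell width | $h=(\rho N)^{-1/2}$ |
| Polynomial degree | $D=\lceil C_0\Lambda\rceil$ |
| Fourier cutoff | $\theta_0=C_0\sqrt{\Lambda/N}$ |
| Fourier period | $Q=\lceil C_0\rho\sqrt{N\Lambda}\rceil$ |
| Patch threshold | $w=16D^2\theta_0$ |
| Samples per average | $m=\lceil C_1\rho^2\Lambda^2/(v\varepsilon)^2\rceil$ |

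A *sample* is one independent equilibrium energy. If there are $n$ samples and each is only within total variation distance $1/(nN)$ of equilibrium, a coupling shows that the failure probability grows by at most $1/N$.

The benchmark is the Ising model on the $L\times L$ torus, with $N=L^2$. We take the coupling $J=1/4$, so that $E$ is half the number of unsatisfied bonds and $\beta_c=2\ln(1+\sqrt2)$.

## IV. Results and discussion

### A. Accuracy and cost

**Theorem 1.** Under (C1)–(C4), CFR uses

$$n\le C\,\Gamma\,\rho^{5/2}\,(v\varepsilon)^{-2}\ln^{9/2}N$$

samples. Its output is $\varepsilon$-flat with probability at least $1-1/N$.

**Corollary.** Let $\hat g$ be $\varepsilon$-flat, and let $\hat P_\beta$ be the canonical law computed from $\hat g$ on $\mathcal E$. For all $\beta\in I$ at least a fixed distance from the ends of $I$,

$$\sum_E\Big(1+\frac{(E-U(\beta))^2}{\rho N}\Big)|\hat P_\beta(E)-P_\beta(E)|\le C\varepsilon.\tag{4}$$

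In particular, the error of the specific heat per spin is at most $C\rho\varepsilon$ at all these temperatures at once. Also, $1-F\le C\varepsilon\sqrt{N/\rho}$.

**Theorem 2.** For the square-lattice Ising model and any compact interval $I\subset(0,\infty)$, conditions (C1)–(C4) hold with

$$\rho=C\ln N,\qquad v=c,\qquad r(\beta)=c\,(|\beta-\beta_c|+1/L).$$

CFR is then $\varepsilon$-flat, with probability at least $1-1/N$, using $n=O(\varepsilon^{-2}\ln^7N)$ samples.

The exact solution enters only the proof of Theorem 2. The protocol itself uses only $r$, $\rho$, $v$ and the sampled energies.

The next theorem compares CFR with other methods.

**Theorem 3.** Assume (C1) and (C2), and let $\varepsilon\le1/5$.

(a) Suppose that a protocol draws at most $n$ independent energies, each from an adaptively chosen ensemble proportional to $g(E)W(E)$. Suppose that it is $\varepsilon$-flat on $\mathcal E$ with probability at least $3/4$, both for $g$ and for every $ge^f$ in which $f$ is a triangular bump of height $5\varepsilon$ and half-width $\lfloor\sqrt N\rfloor$. Then $n\ge c\sqrt N/\varepsilon^2$.

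(b) Suppose that a protocol uses at most $n$ canonical energies, drawn at $\beta\in[\beta_0,\beta_1+a/2]$. Suppose that it attains $F\ge1-\varepsilon$ with probability at least $3/4$ for every $g(E)e^{sE}$ with $|s|\le C/N$. Then $n\ge cN/(\rho\varepsilon^2)$.

(c) For the square-lattice Ising model, consider MUCAREM with random-site Metropolis updates, followed by WHAM. Allow any number of replicas, any fixed positive weights and any exchange rate. After $t$ updates in total, write the asymptotic variance of an error as $V/t$. Then:

- $V\ge cN^{3/2}$ for $\ln G(E)-\ln G(E')$, for some pair in $\mathcal E$ with $|E-E'|\le\sqrt N$;
- $V\ge cN^{3/2}$ for the relative error of the specific heat, at some $\beta\in I$;
- $V\ge cN^2$ for the difference of $\ln G$ between the two ends of $\mathcal E$.

Part (c) covers REWL-MUCAREM however good the weights from its REWL stage are. Theorems 2 and 3 are proved in Appendices A and B.

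### B. Proof of Theorem 1

Since $\cos(\theta/2)\le e^{-\theta^2/8}$ for $|\theta|\le\pi$, condition (C1) gives

$$|\varphi_j(\theta)|\le e^{-cN\theta^2}+2e^{-aN}\quad(|\theta|\le\pi),\qquad \sigma^2\ge cN.\tag{5}$$

All sampling temperatures and grid points lie in $[\beta_0,\beta_1+a/2]$. There, (C2) and Taylor's theorem give

$$\ln\langle e^{s(E-U)}\rangle_\beta=\psi(\beta-s)-\psi(\beta)-sU\le\tfrac12\rho Ns^2\qquad(|s|\le a/2).\tag{6}$$

We call a quantity *negligible* if it is at most $N^{-2A-3}$. Because $m\le N^{4A+2}$, such terms are absorbed in the error bounds below.

*Step 1: number of samples.* Consider a patch starting at $b$. Its length is at least $w/8\ge2h$, so its cells cover $[b,b+r(b)/16]$. These intervals are disjoint for different patches. On each of them $\max\{r,N^{-1/2}\}\le17r(b)/16$, so each contributes at least $1/17$ to $\Gamma$. Hence there are at most $17\Gamma$ patches.

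On a direct cell $r\le w+h\le2w$, so there are at most $2\Gamma w/h$ direct cells. Thus

$$n\le m\,[17\Gamma(D+1)+4\Gamma w/h].$$

Since $w/h=O(\sqrt\rho\,\Lambda^{5/2})$, this is the stated bound.

*Step 2: statistical errors.* CFR forms at most $N^2$ sample averages. With probability at least $1-1/N$, the following hold simultaneously.

- Each mean at a Chebyshev node is within $C\sqrt{\rho N\Lambda/m}$ of $U$. This is the Chernoff bound obtained from Eq. (6).
- In each direct cell, $|\hat\varphi_j-\varphi_j|\le C\sqrt{\Lambda/m}$ on $\Theta$, by Hoeffding's inequality.
- In each direct cell, $|\hat\Delta_j-\Delta_j|\le C\sqrt{\Lambda/m}$.

For the last item, note that $-hE$ has mean $\Delta_j$. Given $\beta$, it obeys Eq. (6) with variance parameter $h^2\rho N=1$. Its conditional mean varies by at most $h^2\rho N=1$ across the cell. So the Chernoff bound applies again.

We work on this event from now on.

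*Step 3: continuation to complex temperatures.* Consider a patch $\mathcal P$ starting at $b$, and put $r=r(b)$. On $|z-b|<r$ the function $\psi$ is analytic. Also $\operatorname{Re}[\psi(z)-\psi(b)]\le Kr$ there, because $|Z(z)|\le Z(\operatorname{Re}z)$. The Borel–Carathéodory inequality gives

$$|\psi^{(k)}(b)|/k!\le2Kr^{1-k}\qquad(k\ge1).\tag{7}$$

Let $U_D$ be the Taylor polynomial of $U$ of degree $D$ at $b$. By Eq. (7), $|U-U_D|\le CK2^{-D}$ on $|z-b|\le r/4$, which is negligible.

The Lebesgue constant of the Chebyshev nodes is $O(\ln D)\le C\sqrt\Lambda$. So the polynomial $p=\hat U-U_D$ satisfies $\|p\|_{\mathcal P}\le C\Lambda\sqrt{\rho N/m}$ in the maximum norm.

Markov's polynomial inequality gives $\|p^{(k)}\|_{\mathcal P}\le(2D^2/|\mathcal P|)^k\|p\|_{\mathcal P}$. Since $|\mathcal P|\ge2D^2\theta_0$, Taylor expansion shows that $|p|\le e\|p\|_{\mathcal P}$ within distance $\theta_0$ of $\mathcal P$. These points lie in $|z-b|\le r/4$, so at all of them

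$$|\hat U-U|\le\nu:=C\Lambda\sqrt{\rho N/m}.$$

For large $C_1$ we have $\nu\le\sqrt N$. Integrating, we obtain for every cell of the patch

$$|\hat\Delta_j-\Delta_j|\le h\nu,\qquad |\hat\varphi_j(\theta)-\varphi_j(\theta)|\le\nu|\theta|e^{\sqrt N|\theta|}\,|\varphi_j(\theta)|.$$

By Eq. (5), and because the spacing of $\Theta$ is below $N^{-1/2}$, the sum of the last bound over $\Theta$ is at most $CQ\nu/N$. In a direct cell we use Step 2 and $|\Theta|\le CQ\theta_0$ instead. For cells of either kind, therefore,

$$|\hat\Delta_j-\Delta_j|\le\delta:=\frac{C\Lambda}{\sqrt m},\qquad \frac1Q\sum_{\theta\in\Theta}|\hat\varphi_j-\varphi_j|\le\eta:=C\Lambda\sqrt{\frac{\rho}{Nm}}.\tag{8}$$

Note that $\delta\le C\varepsilon/(\rho\sqrt{C_1})$, so $\delta\rho\le1$ for large $C_1$.

*Step 4: the selected temperature.* Put $e_j=\hat\psi_j-\psi(b_j)+\psi(b_0)$. Then $|e_j-e_i|\le\delta|j-i|$.

Fix $E\in\mathcal E$ and let $f(b)=\psi(b)+bE$. This function is minimal at $\beta(E)$ and satisfies $cN\le f''\le\rho N$. Moreover $P_b(E)=g(E)e^{-f(b)}$.

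Let $b_i$ be the grid point nearest to $\beta(E)$, so that $f(b_i)\le f(\beta(E))+1/8$. Let $j=j(E)$ and $k=|j-i|$. By the definition of $j(E)$, we have $f(b_j)+e_j\le f(b_i)+e_i$. Hence, if $k\ge1$,

$$\frac c\rho\,(k-\tfrac12)^2\le f(b_j)-f(\beta(E))\le\frac18+\delta k.$$

As $\delta\rho\le1$, this forces $k\le C\sqrt\rho$. Then $\delta k\le1/2$ for large $C_1$. Using (C4) and (C2), we conclude that

$$|b_j-\beta(E)|\le C\sqrt\rho\,h,\qquad P_{b_j}(E)\ge\frac{v}{e\sqrt{\rho N}},\qquad |E-U(b_j)|\le C\rho\sqrt N.\tag{9}$$

*Step 5: Fourier inversion.* Summing over all $Q$ frequencies in $(-\pi,\pi]$ gives the exact identity

$$\frac1Q\sum_\theta\varphi_j(\theta)e^{i\theta E}=\sum_{l\in\mathbb Z}P_{b_j}(E+lQ).$$

The frequencies outside $\Theta$ contribute negligibly, by Eq. (5). By Eq. (9), the levels with $l\ne0$ are at least $Q/2$ from $U(b_j)$. By Eq. (6), their total probability is at most $2e^{-Q^2/(8\rho N)}$, which is also negligible.

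Equations (8) and (9) now give

$$\Big|\frac{\hat p_j(E)}{P_{b_j}(E)}-1\Big|\le\frac{C\eta\sqrt{\rho N}}v\le\frac{C\varepsilon}{\sqrt{C_1}}\le\frac\varepsilon8.\tag{10}$$

*Step 6: conclusion.* By Eq. (2),

$$\ln G(E)=-\psi(b_0)+e_{j(E)}+\ln\frac{\hat p_{j(E)}(E)}{P_{b_{j(E)}}(E)}.$$

The last term has modulus at most $\varepsilon/4$, by Eq. (10). Since $|\beta(E)-\beta(E')|\le C|E-E'|/N$, Eq. (9) implies

$$|j(E)-j(E')|\le C\rho\,\big(1+|E-E'|/\sqrt{\rho N}\big).$$

Multiplying by $\delta$ bounds $|e_{j(E)}-e_{j(E')}|$ by half of the right side of Eq. (1), for large $C_1$. This proves Eq. (1). ∎

*Proof of the Corollary.* Put $y=(E-U(\beta))/\sqrt{\rho N}$, and let $E_0$ be an integer nearest to $U(\beta)$. Equation (1) gives

$$|G(E)/G(E_0)-1|\le\varepsilon(2+|y|)e^{2+|y|}\qquad(E\in\mathcal E).$$

By Eq. (6), $y$ has bounded exponential moments of every fixed order. Levels outside $\mathcal E$ are at least $cN$ from $U(\beta)$, so they have probability at most $e^{-c\sqrt N}$. Summing against $(1+y^2)P_\beta(E)$ and normalizing gives Eq. (4).

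The variance therefore has error at most $C\varepsilon\rho N$, which is the claim on the specific heat. The bound on $F$ follows from Eq. (1) with $|E-E'|\le K$. ∎

The same proof applies to any subinterval of $\mathcal E$ that contains $U(\beta)\pm cN$, so the endpoints of $\mathcal E$ need not be known exactly.

### C. Discussion

**Gain in samples.** On the benchmark, Theorem 2 replaces the order $\sqrt N/\varepsilon^2$ of Theorem 3(a) by $\varepsilon^{-2}\ln^7N$. Part (a) applies to every protocol that is valid for an arbitrary DOS, including the black-box algorithms of Ref. [9]. It also shows that some prior information, such as (C3), is necessary for the gain. The reconstruction costs only $O(\rho\Lambda^2(N+n))$ arithmetic operations, because $|\Theta|=O(\rho\Lambda)$.

**Global flatness.** By the Corollary, CFR attains $F\ge1-\varepsilon$ on the benchmark with $N\varepsilon^{-2}\operatorname{polylog}N$ samples. This matches Ref. [9] and does not improve its order. Theorem 3(b) shows that no improvement beyond logarithms is possible from canonical energies, since the tilted DOS is the same system with $\beta$ shifted by $O(1/N)$.

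**Gain in spin updates.** If one sample costs $\tau$ sweeps, CFR uses $\tau N\varepsilon^{-2}\operatorname{polylog}N$ updates. The comparison is with $N^{3/2}/\varepsilon^2$ from Theorem 3(c), which is a long-run statement. Under Dobrushin's uniqueness condition, heat-bath updates have $\tau=O(\ln N)$, and the saving is $\sqrt N/\operatorname{polylog}N$. At the critical point, this comparison requires a sampler with $\tau\ll\sqrt N$. We prove no such mixing bound here.

**Other models.** Suppose that (C1) holds and $r$ is a positive constant. Then Eq. (7) gives $\rho=O(1)$, and Appendix A gives $v=c$. There are no direct cells, so $n=O(\varepsilon^{-2}\ln^3N)$.

This covers the Ising model on the $d$-dimensional torus, $d\ge2$, whenever $(2d-1)\tanh|\beta J|<1$ on $I^+$. Indeed, Liu, Sinclair and Srivastava [20] proved that each such $\beta$ has a complex neighborhood free of zeros for all graphs of maximum degree $2d$.

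At a general continuous transition, scaling theory [21] predicts that the zeros approach the real axis at a nonzero angle. This would give $\Gamma=O(\ln N)$, but we have proved it only for the square lattice.

## V. Conclusions

We have given a protocol for the DOS whose cost is set by the distance to the Fisher zeros instead of by the number of energy windows. For the square-lattice Ising model, it recovers the DOS level by level within every canonical window, across the phase transition, from polylogarithmically many samples. Protocols valid for an arbitrary DOS, and the production stage of REWL-MUCAREM, obey the power-law lower bounds of Theorem 3.

The result has three limits. It needs a known zero-free region. It covers any fixed range of positive temperatures, but not the levels closest to the ground state. Finally, the logarithmic factors have not been optimized and no simulations were performed, so the size at which CFR becomes faster in practice is not known.

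## Appendix A: Verification of the conditions

### 1. Local randomness

Consider the Ising model on a torus of any fixed dimension, with $J=1/4$. Choose $\lfloor cN\rfloor$ sites at mutual distance at least 3. Given all other spins, the chosen spins are independent. Call a chosen site *active* if its neighbors sum to $\pm2$. Flipping an active spin changes $E$ by one.

Reveal the neighborhoods one at a time. Every pattern on a bounded set of spins has conditional probability at least $c$. So each site is active with conditional probability at least $c$.

An active site contributes to $E$ a constant plus a Bernoulli variable whose parameter lies in $[c,1-c]$. Such a variable is a mixture that equals a fresh fair bit with probability $2c$.

For small $a$, a binomial tail bound shows that at least $N_0$ fair bits occur, except with probability $e^{-aN}$. Let $B$ be the sum of the first $N_0$ bits and $Y$ the rest of the energy. This proves (C1).

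### 2. No hidden levels

**Lemma.** Assume (C1) and (C2). Condition (C4) holds with constant $v$ in either of two cases:

(i) $\rho=O(1)$;

(ii) for every $\beta\in I$, $Z\ne0$ and $|\psi'''|\le CN^{3/2}$ on the disc $|z-\beta|\le c/\sqrt N$.

*Proof.* Fix $E\in\mathcal E$ and take $\beta=\beta(E)$. Put $S=Y+N_0/2-E$ and $u^2=\sigma^2-N_0/4$. Then $\langle S^2\rangle=u^2+o(1)$.

For fixed $k$, Stirling's formula for the law of $B$ gives

$$P_\beta(E)\ge c_kN^{-1/2}\Pr(|S|\le k\sqrt N)-e^{-aN}.$$

It therefore suffices to find a constant $k$ for which this probability is at least $c/\sqrt\rho$. If $u^2\le C_2N$ for a constant $C_2$, Chebyshev's inequality does so. This settles case (i).

In case (ii), it remains to treat $u^2>C_2N$, with $C_2$ large. Divide the characteristic function of the centered energy by $\cos^{N_0}(\theta/2)$. For $|\theta|\le c/\sqrt N$ this yields

$$\langle e^{i\theta S}\rangle=\exp\!\big(-u^2\theta^2/2+O(N^{3/2}|\theta|^3)\big)+O(N|\theta|e^{-aN}).$$

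Apply Esseen's smoothing inequality [22] with cutoff $c/\sqrt N$. The distribution function of $S$ differs from that of the centered normal law of variance $u^2$ by at most

$$C\int N^{3/2}\theta^2e^{-u^2\theta^2/4}\,d\theta+\frac{C\sqrt N}u\le\frac{C_3\sqrt N}u,$$

where $C_3$ does not depend on $C_2$. Take $k=5C_3+3$ and $C_2\ge k^2$. Then

$$\Pr(|S|\le k\sqrt N)\ge(0.48k-2C_3)\sqrt N/u\ge1/\sqrt\rho.\qquad∎$$

### 3. Proof of Theorem 2

Take $a$ small enough that $I^+\subset(0,\infty)$. Put $s=\sinh(\beta/2)$ and $\mu=(s-1)^2/s$. Kaufman's formula [23] reads

$$Z=\tfrac12e^{-\beta N/2}(2s)^{N/2}(Z_1+Z_2+Z_3+Z_4).$$

Here $Z_1$ and $Z_2$ are the products of $2\cosh(L\gamma_l/2)$ and $2\sinh(L\gamma_l/2)$, respectively, over odd $l$ with $0\le l<2L$. The terms $Z_3$ and $Z_4$ are the same products over even $l$. For $l\ne0$, $\gamma_l>0$ is defined by

$$\sinh^2(\gamma_l/2)=y_l:=\tfrac12[\mu+1-\cos(\pi l/L)],$$

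while $\gamma_0=\beta/2+\ln\tanh(\beta/4)$.

Put $\lambda_{ll'}=2-\cos(\pi l/L)-\cos(\pi l'/L)$. Factoring $2\cosh L\gamma\pm2$ as a polynomial in $\cosh\gamma$ gives

$$Z_1^2=\prod_{l,l'\text{ odd}}2(\mu+\lambda_{ll'}),\qquad Z_2^2=Z_3^2=\prod_{l\text{ odd},\ l'\text{ even}}2(\mu+\lambda_{ll'}).$$

Thus $Z_2=Z_3$, both being positive. Let $\Pi_1$ and $\Pi_0$ be the products of $\tanh(L\gamma_l/2)$ over odd and even $l$. Then

$$Z=\tfrac12e^{-\beta N/2}(2s)^{N/2}Z_1R,\qquad R=1+2\Pi_1+\Pi_1\Pi_0.\tag{A1}$$

For real $\beta$ we have $\Pi_1>0$ and $|\Pi_0|<1$, so $R\ge1$.

*Continuation of $R$.* Fix $\beta\in I^+$, put $q=|\beta-\beta_c|+1/L$, and consider the disc $|z-\beta|\le c_0q$ for a small constant $c_0$. Since $\mu$ has a double zero at $\beta_c$, on this disc

$$|\mu(z)-\mu(\beta)|\le Cc_0q^2,\qquad|\mu'(z)|\le Cq.$$

Write $l_*=\min(l,2L-l)$. For $l\ne0$,

$$y_l(\beta)\asymp(\beta-\beta_c)^2+(l_*/L)^2\ge cq^2.$$

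Hence $|y_l(z)-y_l(\beta)|\le y_l(\beta)/2$ for small $c_0$, and $\gamma_l=2\operatorname{arsinh}\sqrt{y_l}$ is analytic on the disc.

Because $\operatorname{Re}\sqrt{y_l}\le\sinh(\operatorname{Re}\gamma_l/2)$, we have $\operatorname{Re}\gamma_l\ge cl_*/L$. It follows that $Z_1\ne0$. Using $|\tanh x|\le\coth|\operatorname{Re}x|$, we also get

$$\prod_{l\ne0}\max\{1,|\tanh(L\gamma_l/2)|\}\le\prod_{l\ne0}\coth(cl_*)\le C.$$

The function $\gamma_0$ is analytic with bounded derivative, and $|\gamma_0(\beta)|\asymp|\beta-\beta_c|$. If $L|\beta-\beta_c|\le1$, then $|\operatorname{Im}L\gamma_0/2|\le\pi/4$ on the disc, so $|\tanh(L\gamma_0/2)|\le1$. Otherwise $|\operatorname{Re}L\gamma_0|\ge c$ on the disc, so this factor is again bounded.

Thus $|R|\le C$ on the disc, and Eq. (A1) holds there by analytic continuation. Since $R(\beta)\ge1$, Cauchy's estimate gives $\operatorname{Re}R\ge1/2$ on a concentric disc of radius $cq$. This proves (C3).

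On half of that disc, the second and third derivatives of $\ln R$ are $O(q^{-2})=O(N)$ and $O(q^{-3})=O(N^{3/2})$.

*Derivatives of $\ln Z_1$.* For odd $l,l'$ put

$$\xi^2=(\beta-\beta_c)^2+(l_*^2+l_*'^2)/L^2.$$

On the disc, $|\mu+\lambda_{ll'}|\ge c\xi^2$ and $|\mu'|\le C\xi$. The second and third derivatives of $\ln(\mu+\lambda_{ll'})$ are therefore $O(\xi^{-2})$ and $O(\xi^{-3})$. Summing over $l,l'$ gives $O(N\ln N)$ and $O(N^{3/2})$.

The prefactor in Eq. (A1) contributes $O(N)$ to both derivatives. This proves (C2) with $\rho=C\ln N$. It also proves hypothesis (ii) of the Lemma, and hence (C4).

*Sample count.* Equation (3) gives $\Gamma=O(\Lambda)$, so there are $O(\Lambda^2)$ Chebyshev nodes. Direct cells lie within $O(w)$ of $\beta_c$, so there are $O(w/h)=O(\Lambda^3)$ of them. With $m=O(\Lambda^4/\varepsilon^2)$, we obtain $n=O(\Lambda^7/\varepsilon^2)$. ∎

## Appendix B: Proof of Theorem 3

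By Eq. (5), $\mathcal E$ contains at least $cN$ levels. In parts (a) and (b) we use Pinsker's inequality. If one output event has probability at least $3/4$ under one DOS and at most $1/4$ under another, then the relative entropy between the two data laws is at least $1/2$.

**Part (a).** Place $k\ge c\sqrt N$ bumps $f_1,\dots,f_k$ with disjoint supports in $\mathcal E$. Between the peak and the foot of a bump, Eq. (1) allows an error of at most $2\varepsilon$. The true log-ratios for $g$ and $ge^{f_j}$ differ there by $5\varepsilon$. So no output is $\varepsilon$-flat for both.

For one draw from any law $\pi\propto gW$, the relative entropy to the perturbed law is

$$\ln\langle e^{f_j}\rangle_\pi-\langle f_j\rangle_\pi\le\langle f_j^2\rangle_\pi\le25\varepsilon^2\pi(\operatorname{supp}f_j).$$

Sum over $j$ and apply the chain rule, which allows adaptive choices of $W$. The result is $k/2\le25\varepsilon^2n$.

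**Part (b).** Take $s=3\varepsilon/\operatorname{diam}\mathcal E$. No output has $F\ge1-\varepsilon$ for both $g$ and $ge^{sE}$, because $-2\ln(1-\varepsilon)<3\varepsilon$. By Eq. (6), each sample contributes relative entropy at most $\rho Ns^2/2\le C\rho\varepsilon^2/N$. This gives the bound.

**Part (c).** Let each of the $M$ replicas attempt flips at unit rate, so that $t$ updates correspond to time $t/M$. The joint process is irreducible and reversible. In equilibrium, the energies $E_i$ of the replicas are independent with laws $\pi_i$. Put $\bar\pi=M^{-1}\sum_i\pi_i$.

Consider a quantity whose first-order error is $\sum_x\alpha(x)\ln G(x)$, with $\sum_x\alpha(x)=0$. The WHAM estimate is a smooth function of the normalized histograms. So this error is, to first order, the time average of

$$\Phi=\sum_i\chi_i(E_i),\qquad\langle\chi_i\rangle_{\pi_i}=0,$$

for some functions $\chi_i$.

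For every DOS, WHAM returns that DOS when the histograms equal the corresponding $\pi_i$. Differentiating this identity with respect to $\ln g(x)$ gives

$$\sum_i\pi_i(x)\chi_i(x)=\alpha(x).$$

Let $f$ be 1-Lipschitz and constant on each side of an interval $\mathcal W$. Put $\Psi=\sum_if(E_i)$. Then $\operatorname{Cov}(\Phi,\Psi)=\sum_x\alpha(x)f(x)$.

Replica exchanges leave $\Psi$ unchanged. A flip changes it by at most 2, and only if the starting energy lies in $\mathcal W^+$, the interval enlarged by 2 on each side. The Dirichlet form of $\Psi$ therefore satisfies $\mathcal D(\Psi)\le2M\bar\pi(\mathcal W^+)$.

For a reversible process with generator $\mathcal L$, the asymptotic variance per unit time is $2\langle\Phi,(-\mathcal L)^{-1}\Phi\rangle$ [24]. By the Cauchy–Schwarz inequality, this is at least $2\operatorname{Cov}(\Phi,\Psi)^2/\mathcal D(\Psi)$. Hence

$$V\ge\frac{\big(\sum_x\alpha(x)f(x)\big)^2}{\bar\pi(\mathcal W^+)}.\tag{B1}$$

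For $\ln G(E)-\ln G(E')$ with $E'<E$, take $f(x)$ to be $x$ clipped to $\mathcal W=[E',E]$. Then $V\ge(E-E')^2/\bar\pi(\mathcal W^+)$. The two ends of $\mathcal E$ give $V\ge cN^2$. There are also $c\sqrt N$ intervals of length $\lfloor\sqrt N\rfloor$ in $\mathcal E$ with disjoint enlargements. One of them has $\bar\pi(\mathcal W^+)\le C/\sqrt N$, which gives $V\ge cN^{3/2}$.

For the specific heat, put $y=(x-U)/\sigma$. The relative error corresponds to $\alpha(x)=P_\beta(x)(y^2-1)$. Take $f=\sigma\min(|y|,1)$, and restrict $\beta$ to a fixed subinterval of $I$ away from $\beta_c$.

On this subinterval $\sigma^2\asymp N$, and by Eq. (7) every cumulant is $O(N)$. So $y$ converges uniformly, with all moments, to a standard normal variable. Therefore

$$\sum_x\alpha(x)f(x)=\sigma\operatorname{Cov}\big(y^2,\min(|y|,1)\big)\ge c\sqrt N.$$

We can choose $c\sqrt N$ such temperatures whose intervals $\mathcal W=[U-\sigma,U+\sigma]$ have disjoint enlargements. For one of them, Eq. (B1) gives $V\ge cN^{3/2}$. ∎

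## References

1. B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).
2. F. Wang and D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).
3. Y. Sugita and Y. Okamoto, Chem. Phys. Lett. **329**, 261 (2000).
4. T. Vogel, Y. W. Li, T. Wüst, and D. P. Landau, Phys. Rev. Lett. **110**, 210603 (2013).
5. T. Hayashi and Y. Okamoto, arXiv:1901.01430.
6. R. E. Belardinelli and V. D. Pereyra, Phys. Rev. E **75**, 046701 (2007).
7. S. Trebst, D. A. Huse, and M. Troyer, Phys. Rev. E **70**, 046701 (2004).
8. T. Vogel and Y. W. Li, arXiv:2601.18980.
9. D. G. Harris and V. Kolmogorov, arXiv:2007.10824.
10. H. Guo, H. Liu, X. Yang, Y. Yin, and Y. Zhang, arXiv:2609.20337.
11. X. Chen, Z. Chen, K. Liu, and X. Zhang, arXiv:2604.02235.
12. K. Langfeld, B. Lucini, and A. Rago, Phys. Rev. Lett. **109**, 111601 (2012).
13. A. C. K. Farris, Y. W. Li, and M. Eisenbach, arXiv:1811.07715.
14. A. Bazavov, B. A. Berg, D. Du, and Y. Meurice, arXiv:1202.2109.
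15. A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).
16. V. Jain, W. Perkins, A. Sah, and M. Sawhney, "Approximate counting and sampling via local central limit theorems," in Proc. STOC (2022).
17. A. Gelman and X.-L. Meng, Stat. Sci. **13**, 163 (1998).
18. R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. **54**, 173 (1977); D. R. McDonald, Theory Probab. Appl. **24**, 613 (1979).
19. A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. **63**, 1195 (1989); S. Kumar et al., J. Comput. Chem. **13**, 1011 (1992).
20. J. Liu, A. Sinclair, and P. Srivastava, J. Math. Phys. **60**, 103304 (2019).
21. C. Itzykson, R. B. Pearson, and J.-B. Zuber, Nucl. Phys. B **220**, 415 (1983).
22. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XVI.3.
23. B. Kaufman, Phys. Rev. **76**, 1232 (1949); A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).
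24. C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).
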